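\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathbf M}
\newcommand{\mm}{\mathbf m_p}
\newcommand{\F}{\mathscr F}
\newcommand{\I}{\mathcal I}
\newcommand{\Haus}{\mathscr H}
\newcommand{\Leb}{\mathscr L}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\sc Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Flat $\Z_p$ chains in arbitrary Banach spaces]
{Rectifiability of flat chains with coefficients in $\Z_p$ in arbitrary Banach spaces}
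\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the flat chains modulo $p$ defined in metric spaces by Ambrosio and Katz \cite{AKa}. Ambrosio and Wenger \cite{AW} proved that such a chain is rectifiable if it has finite mass and lives in a suitable subset of a Banach space with an approximation property. We remove every assumption on the Banach space. We also replace finiteness of mass by a condition on each family of $0$-dimensional slices taken separately, and we show that the theorem does not extend to all compact metric spaces.

Some definitions are needed to state the results. Fix an integer $p\ge2$ and a complete metric space $E$. We use the currents of \cite{AK}; as there, mass measures are concentrated on $\sigma$-compact sets. Let $\I_k(E)$ be the group of integer rectifiable $k$-currents of finite mass, and let $\F_k(E)=\I_k(E)+\partial\I_{k+1}(E)$. For $T\in\F_k(E)$ put
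$$
\F_p(T)=\inf\{\M(R)+\M(S):\ T=R+\partial S+pQ\},
$$
where $R\in\I_k(E)$, $S\in\I_{k+1}(E)$ and $Q\in\F_k(E)$. We write $T\equiv T'$ if $\F_p(T-T')=0$. The $p$-mass is the lower semicontinuous functional
$$
\M_p(T)=\inf\Big\{\liminf_{h\to\infty}\M(T_h):\ T_h\in\I_k(E),\ \F_p(T_h-T)\to0\Big\}.
$$
The measure $\|T\|_p$ is the finite Borel measure, unique if it exists, such that
\begin{equation}\label{measure}
\|T\|_p(\{u<r\})=\M_p(T\res\{u<r\})\qquad\text{for all $u\in\Lip(E)$ and a.e. $r$.}
\end{equation}
Let $\Pi_k$ be the set of maps $\pi:E\to\R^k$ with $1$-Lipschitz components. The \emph{slice mass} $\|T\|_p^*$ is the least upper bound of the measures $\int\|\langle T,\pi,x\rangle\|_p\,dx$, $\pi\in\Pi_k$. Restrictions and slices are recalled in Section~\ref{s2}.

Theorem~1.1 of \cite{AW} says that if $\M_p(T)<\infty$, then $\|T\|_p$ is concentrated on a countably $\Haus^k$-rectifiable set of finite measure. It assumes that $E$ is a compact convex Lipschitz retract of a Banach space whose identity is a pointwise limit of uniformly Lipschitz maps with finite-dimensional range. This forces the bounded approximation property \cite{GK}, which not all separable spaces have \cite{En}. The validity of the theorem without this assumption, for $k\ge2$, and of the equality $\|T\|_p=\|T\|_p^*$ are stated in \cite{AW} as open problems. We settle both under the following hypothesis, a small-scale form of the one in \cite{We}.

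\begin{definition}\label{contr}
$E$ is \emph{Lipschitz contractible in the small} if there are $\gamma\ge1$ and $\delta>0$ with the following property. For every nonempty $B\subset E$ with $\diam B\le\delta$ there is $h:[0,1]\times B\to E$ such that $h(0,\cdot)$ is constant, $h(1,x)=x$ and
$$
d(h(t,x),h(t',x'))\le\gamma\big(|t-t'|\diam B+d(x,x')\big).
$$
\end{definition}

Every closed convex subset of a Banach space has this property, with $\gamma=1$. So do complete ${\rm CAT}(\kappa)$ spaces and compact Lipschitz neighbourhood retracts of Banach spaces. In the statement of our main result $\int^*$ is the outer integral.

\begin{theorem}[Rectifiability]\label{main}
Let $E$ be a closed convex subset of an arbitrary Banach space or, more generally, a complete metric space that is Lipschitz contractible in the small. For $k\ge1$ and $T\in\F_k(E)$ the following are equivalent:
\begin{itemize}
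\item[(a)] $\M_p(T)<\infty$;
\item[(b)] $\int^*\M_p(\langle T,\pi,x\rangle)\,dx<\infty$ for each Lipschitz map $\pi:E\to\R^k$;
\item[(c)] $T\equiv R$ for some $R\in\I_k(E)$.
\end{itemize}
If they hold, $R$ can be chosen so that
$$
\|T\|_p=\|T\|_p^*=\|R\|.
$$
In particular $\|T\|_p$ is concentrated on a countably $\Haus^k$-rectifiable set with finite $\Haus^k$-measure. Moreover, for every $T\in\F_k(E)$,
\begin{equation}\label{crofton}
\M_p(T)=\sup_{\pi\in\Pi_k}\int^*_{\R^k}\M_p(\langle T,\pi,x\rangle)\,dx.
\end{equation}
\end{theorem}

No uniformity in $\pi$ is required in (b). The boundary rectifiability and closure theorems follow in the same generality.

\begin{corollary}\label{closure}
Let $E$, $k$ and $T$ be as above. If $\M_p(\partial T)<\infty$, then $\partial T\equiv Z$ for some $Z\in\I_{k-1}(E)$. If $\F_p(T_h-T)\to0$ and $\sup_h\M_p(T_h)<\infty$, then $T\equiv R$ for some $R\in\I_k(E)$.
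\end{corollary}

The main step is the next theorem. For general compact convex sets its first assertion is proved in \cite[Section~3]{AW} when both $T$ and $\partial T$ have finite $p$-mass. We need no mass bound.

\begin{theorem}[Slices determine the chain]\label{slices}
Let $E$ be as in Theorem~\ref{main}, $k\ge1$ and $T\in\F_k(E)$. If $\langle T,\pi,x\rangle\equiv0$ for all $\pi\in\Pi_k$ and a.e. $x$, then $T\equiv0$. If $T\equiv0$ in some complete metric space containing $E$, then $T\equiv0$ in $E$.
\end{theorem}

It is natural to ask whether the hypothesis on $E$ can be dropped altogether. It cannot, and the last theorem describes what remains true.

\begin{theorem}[General metric spaces]\label{general}
Let $k\ge1$.
\begin{itemize}
\item[(i)] If $E$ is any complete metric space and $T\in\F_k(E)$ satisfies {\rm(a)} or {\rm(b)}, there is $R\in\I_k(E)$ such that $T\equiv R$ in every Banach space containing $E$.
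\item[(ii)] There are a compact set $E\subset\R^{2k+2}$ and $T\in\F_k(E)$ with $0<\M_p(T)<\infty$ such that $\|T\|_p$ exists and vanishes on every countably $\Haus^k$-rectifiable set. This chain satisfies $T\equiv0$ in $\R^{2k+2}$.
\end{itemize}
\end{theorem}

We do not characterize the spaces in which Theorem~\ref{main} holds. In particular, we do not know whether Lipschitz $k$-connectedness is enough.

In Euclidean spaces the rectifiability theorem is due to Fleming \cite{Fl} for finite coefficient groups and to White \cite{Wh} in general. Goldman and Merlet \cite{GM} showed that a Euclidean chain whose coordinate slices have integrable mass has finite mass. De Pauw and Hardt \cite{DH} extended White's theorem to metric spaces, and Marti \cite{Ma} recently proved a rectifiability result for the chains considered here. These extensions work inside $\ell_\infty$, whose metric approximation property takes the place of the hypothesis of \cite{AW}. Under (a), Theorem~\ref{general}(i) is essentially contained in that circle of results when the Banach space is an $\ell_\infty$ space. They do not give Theorem~\ref{main}, because $\F_p$ and $\M_p$ depend on the ambient space. By Theorem~\ref{general}(ii), a chain can become rectifiable in a larger space without being so in $E$.

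The paper is organized as follows. Section~\ref{s2} collects the basic tools, among them an isoperimetric inequality proved by the method of \cite{We,AKa}. Section~\ref{s3} introduces an equivalence relation defined by slices, which does not depend on the ambient space. In Section~\ref{s4} we show that it coincides with $\equiv$. There we approximate a current in mass by a Lipschitz chain and then fill the boundary of that chain economically. Basso, Wenger and Young \cite{BWY} and Stadler \cite{St} use this scheme for integral currents, relying respectively on finite Nagata dimension and on the monotonicity formula in ${\rm CAT}(0)$ spaces. Neither is available here. We use instead a multiscale version of the ball-growing technique of graph partitioning \cite{LR,GVY}. In Section~\ref{s5} we prove the rectifiability of the slice mass in any complete metric space, by adapting the $BV$ method of \cite[Sections~7 and~8]{AK}; the possibility of such an adaptation is suggested in \cite{AW}. Section~\ref{s6} completes the proofs of the positive results. Section~\ref{s7} contains the example, a relative of the surfaces with crosscaps at all scales in \cite{Yo}. One technical lemma is left to the appendix.

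\section{Notation and preliminary results}\label{s2}

Open and closed balls are denoted by $B_r(x)$ and $\overline B_r(x)$, and $d_x=d(\cdot,x)$. For an integer $a$ we write $|a|_p$ for its distance from $p\Z$. In dimension $-1$ we put $\I_{-1}=\F_{-1}=\Z$, we let $\partial T=T(1)$ for $T\in\F_0(E)$, and $\equiv$ means congruence of integers.

\subsection{Integer rectifiable currents}
We use the following facts from \cite[Sections~2, 4, 5 and~9]{AK}. A current $R\in\I_m(E)$, $m\ge1$, is a mass-convergent sum of currents $\phi_\sharp\cur\theta$ with disjoint carriers, where $\phi$ is bi-Lipschitz on a compact set $K\subset\R^m$ and $\theta\in L^1(K;\Z)$. Up to constants depending on $m$, the measure $\|R\|$ is $\Haus^m$ weighted by the absolute value of the multiplicity. Hence it is concentrated on a countably $\Haus^m$-rectifiable set of finite measure and, by \cite{Ki},
\begin{equation}\label{density}
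\liminf_{r\downarrow0}r^{-m}\|R\|(B_r(y))\ge\kappa_m>0\qquad\text{for $\|R\|$-a.e. $y$.}
\end{equation}
For $\pi\in\Lip(E;\R^l)$, $l\le m$, the slices $\langle R,\pi,x\rangle\in\I_{m-l}(E)$ are defined for a.e. $x$ and are concentrated on $\pi^{-1}(x)\cap\spt R$. They are additive, commute with restriction to a Borel set, and can be iterated. They depend only on the values of $\pi$ on a set carrying $R$, and
\begin{equation}\label{coarea}
\int\|\langle R,\pi,x\rangle\|\,dx=\|R\res d\pi\|\le\prod_i\Lip(\pi_i)\,\|R\|.
\end{equation}
The measure $\|R\|$ is the least upper bound of the measures $\|R\res d\pi\|$, $\pi\in\Pi_m$. For $f\in\Lip(E;\R^m)$ we denote by $N(R,f)\in L^1(\R^m;\Z)$ the multiplicity of $f_\sharp R$, so that $N(R,f)(x)=\langle R,f,x\rangle(1)$ a.e. For $m=0$ we read $N(R,f)$ as $R(1)$.

\subsection{Reduced currents}
Call $R$ \emph{reduced} if its multiplicity lies in $[-p/2,p/2]$. Restrictions and slices of reduced currents are reduced. Every $R\in\I_m(E)$ differs from a reduced current $R'$ by an element of $p\I_m(E)$, and $\|R'\|$ is the smallest of the measures $\|R-pQ\|$, $Q\in\I_m(E)$. We put
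$$
|R|_p=\|R'\|,\qquad\mm(R)=\M(R').
$$
Then $\mm$ induces a complete distance on $\I_m(E)/p\I_m(E)$, and $\F_p(R+\partial S)\le\mm(R)+\mm(S)$. A mass estimate for an additive operation, such as slicing or push-forward, gives the same estimate for $|\cdot|_p$: apply it to $R'$.

\subsection{Restriction and slice operators}
Let $T=R+\partial S\in\F_k(E)$, $u\in\Lip(E)$ and $\pi\in\Lip(E;\R^k)$. For a.e. $r$ and $x$ we define
\begin{align*}
T\res\{u<r\}&=R\res\{u<r\}-\langle S,u,r\rangle+\partial(S\res\{u<r\}),\\
\langle T,\pi,x\rangle&=\langle R,\pi,x\rangle+(-1)^k\partial\langle S,\pi,x\rangle.
\end{align*}
If $R+\partial S=0$, then $S$ is an integral current and both expressions vanish a.e., by the slicing formulas of \cite{AK}. So they depend only on $T$, and in the setting of \cite{AW} they are the operators used there. We have $\F_p(\partial T)\le\F_p(T)$, and \eqref{coarea} gives, for $\pi\in\Pi_k$,
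\begin{equation}\label{flatest}
\begin{gathered}
\int_a^{*b}\F_p(T\res\{u<r\})\,dr\le(b-a+\Lip(u))\F_p(T),\\
\int^*\F_p(\langle T,\pi,x\rangle)\,dx\le\F_p(T).
\end{gathered}
\end{equation}

\subsection{Cone construction}
In the rest of this section $E$ is as in Definition~\ref{contr}.

\begin{lemma}\label{cone}
Let $j\ge0$ and $Z\in\I_j(E)$ with $\partial Z\equiv0$. Suppose that $|Z|_p$ is concentrated on $\overline B_\rho(x)$, where $0<\rho\le\delta/4$. Then there is $V\in\I_{j+1}(E)$, supported in $\overline B_{c\rho}(x)$, with
$$
\partial V\equiv Z,\qquad\mm(V)\le c\rho\,\mm(Z),\qquad c=c(j,\gamma).
$$
\end{lemma}

\pf We may assume that $Z$ is reduced. Let $h$ contract $B=\overline B_{2\rho}(x)$ to a point $x_0$, and put $HP=h_\sharp(\cur{0,1}\times P)$ for $P\in\I_i(B)$. The product of a rectifiable current with an interval is defined through its parametrizations. The operator $H$ is additive and $\M(HP)\le c\rho\M(P)$. If $P$ is integral and $i\ge1$, then $\partial HP=P-H\partial P$, while $\partial HP=P-P(1)\delta_{x_0}$ for $i=0$; see \cite{We} or \cite[Section~3]{BWY}. Take $V=HZ$. Only $\partial V\equiv Z$ needs proof, and only for $j\ge1$.

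Given $\eps>0$, write $\partial Z=R'+\partial S'+p(R''+\partial S'')$ with $\M(R')+\M(S')<\eps$. Then $P=Z-S'-pS''$ is an integral current with $\mm(Z-P)+\mm(\partial P)<\eps$. In particular $|P|_p(\{d_x>\rho\})<\eps$. So for a suitable $r\in(\rho,2\rho)$ the current $P'=P\res B_r(x)$ is integral and satisfies
$$
\mm(Z-P')<\eps,\qquad\mm(\partial P')\le(1+1/\rho)\eps.
$$
Since $\partial V-Z=\partial H(Z-P')-(Z-P')-H\partial P'$, letting $\eps\downarrow0$ gives the claim.\qed

\subsection{Isoperimetric inequality}
For compact convex sets the next inequality is in \cite{AKa}. We repeat the argument of \cite{We} in the present setting.

\begin{proposition}\label{iso}
For $j\ge1$ there are $a_j,c_j>0$, depending also on $\gamma$ and $\delta$, with the following property. If $Z\in\I_j(E)$, $\partial Z\equiv0$ and $M=\mm(Z)\le a_j$, then $Z\equiv\partial V$ for some $V\in\I_{j+1}(E)$ with $\mm(V)\le c_jM^{1+1/j}$, supported within distance $c_jM^{1/j}$ of $\spt|Z|_p$.
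\end{proposition}

\pf We use induction on $j$ and take $Z$ reduced. We fix first a small $\eta\in(0,\kappa_j)$ and then a small $a_j$. By \eqref{density}, for $\|Z\|$-a.e. $y$ the number
$$
r(y)=\sup\{r>0:\ \|Z\|(B_r(y))\ge\eta r^j\}
$$
lies in $(0,(M/\eta)^{1/j}]$, and the supremum is attained. The $5r$-covering lemma gives finitely many disjoint balls $B_{2r_i}(y_i)$, with $r_i=r(y_i)$ and $y_i\in\spt Z$, such that $\eta\sum r_i^j\ge10^{-j}M/2$. By \eqref{coarea} and \eqref{flatest} we can choose $B_i=B_{s_i}(y_i)$, $r_i<s_i<2r_i$, so that the corresponding slice $\sigma_i$ of $Z$ satisfies
$$
\partial(Z\res B_i)\equiv\sigma_i,\qquad\M(\sigma_i)\le2^j\eta r_i^{j-1}.
$$
If $j=1$ and $2\eta<1$, then $\sigma_i=0$ and we put $W_i=0$. If $j\ge2$, the induction hypothesis gives $W_i$ with $\partial W_i\equiv\sigma_i$. For small $\eta$ it is supported in $\overline B_{3r_i}(y_i)$ and
$$
\mm(W_i)\le c_{j-1}(2^j\eta)^{j/(j-1)}r_i^j\le\tfrac12\eta r_i^j\le\tfrac12\|Z\|(B_i).
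$$
Put $Z_i=Z\res B_i-W_i$ and $Z'=Z-\sum Z_i$. Their boundaries are $\equiv0$, and
$$
\sum\mm(Z_i)\le\tfrac32M,\qquad\mm(Z')\le(1-10^{-j}/4)M.
$$
Lemma~\ref{cone} fills the $Z_i$ with total reduced mass at most $cM^{1+1/j}$. These fillings and $Z'$ lie within distance $cM^{1/j}$ of $\spt Z$. Repeat the construction with $Z'$, and so on. Masses and distances form convergent geometric series, and the sum of all the fillings is the required $V$.\qed

\subsection{Lipschitz chains}
A \emph{Lipschitz $m$-chain} is a finite sum of currents $\pm\phi_\sharp\cur Q$, where $Q\subset\R^m$ is a cube and $\phi:Q\to E$ is Lipschitz.

\begin{lemma}\label{dense}
Lipschitz $m$-chains are dense in $\I_m(E)$ with respect to mass.
\end{lemma}

\pf It suffices to approximate $\phi_\sharp\cur K$, with $K\subset\R^m$ compact and $\phi$ Lipschitz. The usual Whitney construction \cite{JLS} extends $\phi$ to a Lipschitz map on a neighbourhood of $K$. Indeed, send each vertex of a Whitney decomposition of $\R^m\setminus K$ to the image of a nearest point of $K$. Then extend over the cells near $K$, in order of dimension, using the contractions of Definition~\ref{contr}. Finally approximate $K$ in measure by a finite union of cubes in this neighbourhood.\qed

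\section{Chains with vanishing slices}\label{s3}

In this section $E$ is any complete metric space. For $T=R+\partial S\in\F_k(E)$, $u\in\Lip(E)$ and $\pi\in\Lip(E;\R^k)$ we define a measurable function $\R\times\R^k\to\Z_p$ by
\begin{equation}\label{theta}
\Theta_T(u,\pi)(r,x)=N(R\res\{u<r\},\pi)(x)-N(S,(u,\pi))(r,x)\mod p.
\end{equation}
For $k=0$ the arguments $\pi$ and $x$ are absent. For a.e. $r$, the right-hand side is the multiplicity of $\pi_\sharp(T\res\{u<r\})$, so it depends only on $T$. Iterated slicing gives
\begin{equation}\label{iter}
\Theta_T(u,\pi)(r,x)=\Theta_{\langle T,\pi,x\rangle}(u)(r)\qquad\text{for a.e. $x$ and a.e. $r$.}
\end{equation}
If $\Lip(u)\le1$ and $\pi\in\Pi_k$, then \eqref{coarea} gives
\begin{equation}\label{thetaest}
\int_a^b\int_{\R^k}|\Theta_T(u,\pi)|_p\,dx\,dr\le(b-a+1)\F_p(T).
\end{equation}

\begin{definition}
We write $T\sim T'$ if $\Theta_{T-T'}(u,\pi)=0$ a.e. for all $u$ and $\pi$. In dimension $-1$, $\sim$ is the same as $\equiv$.
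\end{definition}

By \eqref{thetaest} and scaling, $T\equiv T'$ implies $T\sim T'$, and the classes of $\sim$ are closed under $\F_p$-convergence. Since Lipschitz functions extend, the relation $\sim$ does not change when $E$ is enlarged.

\begin{lemma}\label{stable}
If $T\sim0$, then $\partial T\sim0$. Moreover, for every $v\in\Lip(E)$ we have $T\res\{v<s\}\sim0$ for a.e. $s$.
\end{lemma}

\pf Write $T=R+\partial S$. Taking $u=0$ and $r>0$ in \eqref{theta} shows that $N(R,f)$ is divisible by $p$ for all $f\in\Lip(E;\R^k)$. This is the statement $\partial R\sim0$, and $\partial R=\partial T$.

Put $T_s=T\res\{v<s\}$ and fix $u$ and $\pi$. Then $\Theta_{T_s}(u,\pi)(r,\cdot)$ is $N(G_{s,r},\pi)$ modulo $p$, where
$$
G_{s,r}=R\res\{v<s,\ u<r\}-\langle S,v,s\rangle\res\{u<r\}-\langle S,u,r\rangle\res\{v<s\}.
$$
Expressed through the $0$-dimensional slices of $R$ and $S$, the function $N(G_{s,r},\pi)(x)$ is measurable in $(s,r,x)$. For all but countably many $c$ we have $\|S\|(\{v=u+c\})=0$. For such $c$ let $w=\max\{v,u+c\}$. Slicing $S\res\{v>u+c\}$ and $S\res\{v<u+c\}$ separately, we find
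$$
G_{s,s-c}=R\res\{w<s\}-\langle S,w,s\rangle\qquad\text{for a.e. $s$.}
$$
Since $\Theta_T(w,\pi)=0$, Fubini's theorem gives $\Theta_{T_s}(u,\pi)=0$ for a.e. $s$.

It remains to make the exceptional set independent of $(u,\pi)$. All the $T_s$ are represented by currents carried by one closed separable set. For each $L$, the $L$-Lipschitz maps on this set are separable for pointwise convergence. By Lemma~\ref{cont} it is therefore enough to consider countably many pairs $(u,\pi)$.\qed

We regard $\tau\in\I_0(E)$ as a finite atomic measure, so that $\Theta_\tau(u)(r)=\tau(\{u<r\})$ modulo $p$. Testing with the functions $d_y$ shows that $\tau\sim0$ only if $\tau\in p\I_0(E)$. The same test shows that if $\tau$ is reduced and $\tau\sim R+\partial S$, then $\tau$ is carried by $\spt R\cup\spt S$.

\begin{lemma}[$0$-dimensional chains]\label{zero}
If $T\in\F_0(E)$ and $\M_p(T)<\infty$, there is a reduced $\tau\in\I_0(E)$ with $T\sim\tau$ and $\M(\tau)\le\M_p(T)$.
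\end{lemma}

\pf Write $T=R+\partial S$ and $n=\M_p(T)$. There are currents $T_h=\sum_{i=1}^ne_i\delta_{y_h^i}$, with $e_i=\pm1$, such that $\F_p(T_h-T)\to0$. Passing to a subsequence, we may assume that all distances $d(y^i_h,y^j_h)$ converge in $[0,\infty]$. We may also assume that each sequence $(y_h^i)_h$ either converges or is $2\eta$-separated, where $\eta>0$ is smaller than all nonzero limits of these distances. Put $i$ and $j$ in the same cluster if $d(y^i_h,y^j_h)\to0$.

Let $J$ be a cluster of divergent sequences, let $i\in J$, and put $u_h=d(\cdot,y^i_h)$. The balls $B_\eta(y_h^i)$ are disjoint, so
$$
\int_0^\eta|\Theta_T(u_h)|_p\,dr\le(\eta\|R\|+\|S\|)(B_\eta(y^i_h))\to0.
$$
By \eqref{thetaest} the corresponding integrals for $T_h$ also tend to $0$. Their limit is $\eta|\sum_{j\in J}e_j|_p$, so this sum is divisible by $p$.

Let $\tau$ be the reduction of $\sum e_i\delta_{\lim_hy^i_h}$, the sum being over the convergent sequences. Then $\Theta_{T_h}(u)\to\Theta_\tau(u)$ in measure for every $u$, and \eqref{thetaest} gives $T\sim\tau$.\qed

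\section{A chain is determined by its slices}\label{s4}

\begin{theorem}\label{null}
Let $E$ be complete and Lipschitz contractible in the small, and let $T\in\F_k(E)$. If $T\sim0$, then $T\equiv0$.
\end{theorem}

We argue by induction on $k$, the case $k=-1$ being a convention. For the rest of the section we fix $k\ge0$ and assume the theorem in dimension $k-1$. Together with Lemma~\ref{stable} this gives two facts about currents $V\in\I_{k+1}(E)$ and $Z\in\I_k(E)$ with $\partial V\sim Z$. First,
\begin{equation}\label{cycle}
\partial Z\equiv0.
\end{equation}
Second, for all $x\in E$ and a.e. $r>0$, the ball $B=B_r(x)$ and the slice $\sigma=\langle V,d_x,r\rangle$ satisfy
\begin{equation}\label{cut}
\partial(V\res B)\sim Z\res B+\sigma,\qquad\partial(V\res(E\setminus B))\sim Z\res(E\setminus B)-\sigma.
\end{equation}

The first lemma replaces $V$ by a current whose support is small in the sense of covering numbers. Ekeland's principle is used in the same way in \cite[Section~10]{AK}.

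\begin{lemma}\label{thick}
Let $Z$ be the boundary of a Lipschitz $(k+1)$-chain, and let $S\in\I_{k+1}(E)$ satisfy $\partial S\sim Z$. Then there is $V\in\I_{k+1}(E)$ with $\partial V\sim Z$ and $\M(V)\le\M(S)$ such that $K=\spt V\cup\spt Z$ has the following property, for some $C_0<\infty$:
\begin{equation}\label{count}
\text{for $0<\rho\le1$, every $\rho$-separated subset of $K$ has at most $C_0\rho^{-k-1}$ points.}
\end{equation}
\end{lemma}

\pf The currents $V$ with $\partial V\sim Z$ form a closed subset of $\I_{k+1}(E)/p\I_{k+1}(E)$. By Ekeland's principle \cite{Ek} it contains a reduced $V$ with $\M(V)\le\M(S)$ and
\begin{equation}\label{ekeland}
\M(V)\le\mm(V')+\tfrac12\mm(V-V')\qquad\text{whenever $\partial V'\sim Z$.}
\end{equation}
Fix $y\in\spt V$ and put $\beta(r)=\|V\|(B_r(y))>0$. For a.e. $r<d(y,\spt Z)$ the slice $\sigma=\langle V,d_y,r\rangle$ satisfies \eqref{cut} and $\M(\sigma)\le\beta'(r)$. Also $\partial\sigma\equiv0$, by \eqref{cycle}. If $\partial W\equiv\sigma$, then $V'=V\res(E\setminus B_r(y))+W$ is admissible in \eqref{ekeland}, which gives
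$$
\beta(r)\le3\,\mm(W).
$$
For $k=0$ this excludes $\sigma=0$, so $\beta'(r)\ge1$. For $k\ge1$, Proposition~\ref{iso} gives
$$
\beta'(r)\ge\min\big\{a_k,(\beta(r)/3c_k)^{k/(k+1)}\big\}.
$$
In both cases $\beta^{1/(k+1)}$ has derivative bounded below by a positive constant as long as $\beta\le1$. Hence
$$
\|V\|(B_r(y))\ge cr^{k+1}\qquad\text{for $r\le\min\{1,d(y,\spt Z)\}$,}
$$
with $c>0$ independent of $y$.

It follows that a $\rho$-separated subset of $K$ has $O(\rho^{-k-1})$ points at distance at least $\rho/4$ from $\spt Z$. The other points give a $\rho/2$-separated subset of $\spt Z$. Since $\spt Z$ lies in finitely many Lipschitz images of $k$-cubes, there are $O(\rho^{-k})$ of them.\qed

The set $K$ need not be doubling, and we have no control on $C_0$. The point of the next lemma is that its constant does not depend on $C_0$.

\begin{lemma}\label{grow}
Let $V\in\I_{k+1}(E)$ and $Z\in\I_k(E)$ satisfy $\partial V\sim Z$. Suppose that $K=\spt V\cup\spt Z$ satisfies \eqref{count}. Then $\F_p(Z)\le c\,\M(V)$, where $c=c(k,\gamma)$.
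\end{lemma}

\pf Put $\mu=\|V\|$, $\rho_n=2^{-n}$ and $\Lambda=2^{k+3}$. Fix $n_0\ge0$ with $2\rho_{n_0}\le\delta/4$.

\smallskip\noindent{\bf Step 1.} We remove open balls $B_1,B_2,\dots$ from $E$, one at a time. Let $U_i=E\setminus(B_1\cup\dots\cup B_i)$. At each moment we have a current $Z_i\in\I_k(E)$, concentrated on $K\cap U_i$, with $\partial(V\res U_i)\sim Z_i$. We start with $U_0=E$ and $Z_0=Z$.

The balls are removed in rounds $n=n_0,n_0+1,\dots$. Round $n$ continues as long as some $x_i\in K\cap U_{i-1}$ satisfies
\begin{equation}\label{rule}
\mu(U_{i-1}\cap B_{2\rho_n}(x_i))\le\Lambda\big(\mu(U_{i-1}\cap B_{\rho_n}(x_i))+\rho_n^{k+2}\big).
\end{equation}
In that case we put $\lambda_i=\rho_n$. We choose $r_i\in(\lambda_i,2\lambda_i)$ such that \eqref{cut} holds for $V\res U_{i-1}$ and the ball $B_i=B_{r_i}(x_i)$, and such that $\sigma_i=\langle V\res U_{i-1},d_{x_i},r_i\rangle$ satisfies
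\begin{equation}\label{goodslice}
\lambda_i\M(\sigma_i)\le\mu(U_{i-1}\cap B_{2\lambda_i}(x_i)).
\end{equation}
Then we define
$$
Y_i=Z_{i-1}\res B_i+\sigma_i,\qquad Z_i=Z_{i-1}-Y_i.
$$
The current $Z_i$ has the required properties. The current $Y_i$ is supported in $\overline B_{2\lambda_i}(x_i)$, and $\partial Y_i\equiv0$ by \eqref{cut} and \eqref{cycle}. The centres chosen in round $n$ are $\rho_n$-separated, so this round has at most $C_0\rho_n^{-k-1}$ steps.

\smallskip\noindent{\bf Step 2.} After finitely many rounds all of $K$ has been removed. Indeed, let $U^{(n)}$ be the set left after round $n$, suppose that $x\in K\cap U^{(n)}$, and put $b_l=\mu(U^{(l)}\cap B_{2\rho_l}(x))$. Inequality \eqref{rule} fails at $x$ at the end of each round $l\le n$, and $U^{(l+1)}\subset U^{(l)}$. Hence
$$
b_l>\Lambda\big(b_{l+1}+\rho_l^{k+2}\big)\qquad\text{for $n_0\le l\le n$.}
$$
Thus $2^{-n(k+2)}<b_n\le2^{(k+3)(n_0-n)}\mu(E)$, which bounds $n$ independently of $x$. So there is $I$ with $K\cap U_I=\emptyset$. Then $Z_I=0$ and $Z=\sum_{i\le I}Y_i$.

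\smallskip\noindent{\bf Step 3.} Lemma~\ref{cone} gives $\F_p(Z)\le c\sum\lambda_i\M(Y_i)$. From the definitions of $Y_i$ and $Z_i$,
$$
\M(Y_i)\le\M(Z_{i-1})-\M(Z_i)+2\M(\sigma_i).
$$
The numbers $\lambda_i$ are nonincreasing, so summation by parts yields
$$
\sum\lambda_i\M(Y_i)\le\rho_{n_0}\M(Z)+2\sum\lambda_i\M(\sigma_i).
$$
The sets $U_{i-1}\cap B_{\lambda_i}(x_i)$ are disjoint. Hence \eqref{goodslice} and \eqref{rule} give
$$
\sum\lambda_i\M(\sigma_i)\le\Lambda\Big(\mu(E)+C_0\sum_{n\ge n_0}\rho_n\Big).
$$
Letting $n_0\to\infty$ we obtain $\F_p(Z)\le2c\Lambda\M(V)$.\qed

\medskip\noindent{\sc Proof of Theorem~\ref{null}.}
Assume first that $T=\partial S$. Given $\eps>0$, Lemma~\ref{dense} provides a Lipschitz chain $P$ with $\M(P-S)<\eps$. Since $\partial(P-S)\sim\partial P$, Lemmas~\ref{thick} and~\ref{grow} give $\F_p(\partial P)\le c\eps$. Therefore $\F_p(T)\le(c+1)\eps$, and $T\equiv0$.

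Assume next that $T=\partial S-Z$, with $Z$ supported in a closed ball of radius $\delta/4$. By \eqref{cycle} and Lemma~\ref{cone} we have $Z\equiv\partial V$ for some $V$. Then $T\equiv\partial(S-V)\sim0$, and the first case applies.

Finally let $T=\partial S-Z$ be arbitrary. Choose a compact set $K$ with $(\|S\|+\|Z\|)(E\setminus K)<\eps$, and put $u=d(\cdot,K)$. There is $r\in(0,\delta/12)$ such that $T'=T\res\{u<r\}\sim0$ and $\M(\langle S,u,r\rangle)\le12\eps/\delta$. Hence $\F_p(T-T')\le(1+12/\delta)\eps$. The set $\{u\le r\}$ is covered by finitely many open balls of radius $\delta/6$. Apply \eqref{cut} successively with their centres and with radii in $(\delta/6,\delta/4)$. This writes $T'$ as a finite sum of chains of the kind treated in the second case. So $T'\equiv0$, and we let $\eps\downarrow0$.\qed

\section{Rectifiability of the slice mass}\label{s5}

In this section $E$ is any complete metric space and $k\ge1$. We say that $T\in\F_k(E)$ has \emph{summable slices} if for each $\pi\in\Lip(E;\R^k)$ there are reduced currents $\tau_{\pi,x}\in\I_0(E)$ with
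$$
\langle T,\pi,x\rangle\sim\tau_{\pi,x}\quad\text{for a.e. $x$},\qquad\int^*\M(\tau_{\pi,x})\,dx<\infty.
$$
By Lemma~\ref{zero} this follows from condition (b). Our goal is the following result.

\begin{theorem}\label{weakrect}
If $T$ has summable slices, there is a reduced $R\in\I_k(E)$ with
$$
T\sim R,\qquad\M(R)=\sup_{\pi\in\Pi_k}\int\M(\tau_{\pi,x})\,dx.
$$
\end{theorem}

We may assume that $E$ is separable, and we fix a countable dense set $D\subset E$. The measures $\tau_{\pi,x}$ are regarded as $\Z_p$-valued. For a.e. $x$, the measure $\tau_{\pi,x}$ is carried by $\pi^{-1}(x)$. By \eqref{iter}, for each $u$,
\begin{equation}\label{tau}
\tau_{\pi,x}(\{u<r\})=\Theta_T(u,\pi)(r,x)\qquad\text{for a.e. $x$ and a.e. $r$.}
\end{equation}
The left-hand side is left continuous in $r$, so it is measurable in $x$ for every $r$. By Dynkin's lemma, $x\mapsto\tau_{\pi,x}(A)$ is measurable for all Borel sets $A$. Summing over finer and finer countable partitions of $A$ shows the same for $\|\tau_{\pi,x}\|(A)$. Thus
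$$
\mu_\pi(A)=\int\|\tau_{\pi,x}\|(A)\,dx
$$
is a finite Borel measure without atoms. Let $\mu$ be the least upper bound of the measures $\mu_\pi$, $\pi\in\Pi_k$. Explicitly, $\mu(A)$ is the supremum of the finite sums $\sum\mu_{\pi^i}(C_i)$ over $\pi^i\in\Pi_k$ and disjoint compact sets $C_i\subset A$.

\begin{lemma}\label{rules}
{\rm(i)} If $\pi=\pi'$ on an open set $U$, then $\tau_{\pi,x}\res U=\tau_{\pi',x}\res U$ for a.e. $x$.

{\rm(ii)} If $g:\R^k\to\R^k$ is Lipschitz, then for a.e. $z$
$$
\tau_{g\circ\pi,z}=\sum_{g(x)=z}\operatorname{sgn}(\det\nabla g(x))\,\tau_{\pi,x}.
$$
\end{lemma}

\pf A finite atomic measure on $U$ is determined by its values on the balls $B_r(y)$, for $y\in D$ and a.e. $r<d(y,E\setminus U)$. For such balls $\pi_\sharp(T\res B_r(y))=\pi'_\sharp(T\res B_r(y))$, so (i) follows from \eqref{tau}.

The set $\{x:\tau_{\pi,x}\ne0\}$ has finite measure. By the area formula, the sum in (ii) therefore has finitely many nonzero terms for a.e. $z$. The two sides agree on the balls above, with $U=E$, by \eqref{tau} and the identity $(g\circ\pi)_\sharp=g_\sharp\pi_\sharp$.\qed

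In particular $\mu_{t\pi}=t^k\mu_\pi$ for $t>0$, so that $\mu_\pi\le\Lip(\pi)^k\mu$ for all $\pi$. The next lemma explains why no uniformity is needed in (b).

\begin{lemma}\label{fold}
For all Borel sets $A$ we have $\mu(A)=\sup_{\pi\in\Pi_k}\mu_\pi(A)$. Moreover $\mu(E)<\infty$.
\end{lemma}

\pf Let $(C_i)$ be a finite or countable family of compact sets, each at distance at least $3\eps_i>0$ from the union of the others, and let $\pi^i\in\Pi_k$. We claim that some $\pi\in\Pi_k$ satisfies $\mu_\pi(C_i)=\mu_{\pi^i}(C_i)$ for all $i$.

Let $g_i:\R^k\to[0,\eps_i]^k$ act on each coordinate by $t\mapsto d(t,2\eps_i\Z)$. Then $|\det\nabla g_i|=1$ a.e. The terms in Lemma~\ref{rules}(ii) have disjoint carriers, so $\mu_{g_i\circ\pi^i}=\mu_{\pi^i}$. Define $\pi=g_i\circ\pi^i$ on the open $\eps_i$-neighbourhood of $C_i$. The $i$-th and $j$-th neighbourhoods are at distance at least $\max\{\eps_i,\eps_j\}$. So the components of $\pi$ are $1$-Lipschitz, and $\pi$ extends to an element of $\Pi_k$. The claim now follows from Lemma~\ref{rules}(i).

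Finite families give the first assertion. Suppose that $\mu(E)=\infty$. We construct an infinite family as above with $\mu_{\pi^i}(C_i)\ge1$, which contradicts $\mu_\pi(E)<\infty$. If all neighbourhoods of some point $y$ have infinite measure, we use $\mu(\{y\})=0$ to choose $C_1\not\ni y$ and then
$$
C_{i+1}\subset B_{d(y,C_i)/2}(y)\setminus\{y\}.
$$
Otherwise every compact set has a neighbourhood of finite measure. We then choose $C_{i+1}$ outside such neighbourhoods of $C_1,\dots,C_i$.\qed

In the next two lemmas we assume that $T=\partial S$. In this case $\Theta_T(u,\pi)=-N(S,(u,\pi))$ modulo $p$, and $\tau_{\pi,x}(E)=0$ for a.e. $x$.

\begin{lemma}\label{local}
If $\pi=\pi'$ on a closed set $A$, then $\tau_{\pi,x}(A)=\tau_{\pi',x}(A)$ for a.e. $x$.
\end{lemma}

\pf Let $u=d(\cdot,A)$, and let $L$ bound the Lipschitz constants of $\pi$ and $\pi'$. Put
$$
\pi^\eps=\pi+\min\{1,(u/\eps-1)^+\}(\pi'-\pi).
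$$
Since $|\pi'-\pi|\le2Lu$, this map is $7L$-Lipschitz. It equals $\pi$ on $\{u<\eps\}$ and $\pi'$ on $\{u>2\eps\}$. Let $A_\eps=\{0<u\le2\eps\}$. Lemma~\ref{rules}(i) and the vanishing of the total measures give
$$
\tau_{\pi,x}(A)-\tau_{\pi',x}(A)=\tau_{\pi',x}(A_\eps)-\tau_{\pi^\eps,x}(A_\eps)\qquad\text{for a.e. $x$.}
$$
The $|\cdot|_p$-norm of the right-hand side has integral at most $2(7L)^k\mu(A_\eps)$, which tends to $0$.\qed

\begin{lemma}\label{bv}
For $\pi\in\Pi_k$, the measure $\mu_\pi$ is concentrated on countably many closed sets on each of which $\pi$ is bi-Lipschitz.
\end{lemma}

\pf Fix $y\in D$ and put $f=(f_0,\dots,f_k)=(d_y,\pi)$. Let $\chi\in L^1(\R^{k+1})$ be the indicator function of $\{N(S,f)\notin p\Z\}$. A hat will denote omission of the $i$-th component. Permuting the components of $f$ changes $N(S,f)$ only by a sign, so \eqref{tau} gives, for each $i$,
$$
N(S,f)(z)=\pm\tau_{\hat f,\hat z}(\{f_i<z_i\})\mod p.
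$$
On almost every line in the $i$-th direction, $\chi$ is thus a step function that can jump only at the images under $f$ of the atoms of $\tau_{\hat f,\hat z}$. By the description of $BV$ functions through their restrictions to lines \cite[Section~3.11]{AFP},
$$
|D_i\chi|\le f_\sharp\mu_{\hat f}\le f_\sharp\mu.
$$
For rational $b>0$ consider
$$
w_{y,b}(x)=\int_0^b\chi(r,x)\,dr=\Leb^1(\{r\in(0,b):\tau_{\pi,x}(B_r(y))\ne0\}).
$$
This is a $BV$ function with $|Dw_{y,b}|\le k\,\pi_\sharp\mu$. Let $\Phi$ be the Hardy--Littlewood maximal function of the finite measure $\pi_\sharp\mu$. The pointwise inequality for $BV$ functions \cite[Section~7]{AK} gives a null set outside which, for all $y\in D$ and all rational $b>0$,
\begin{equation}\label{maximal}
|w_{y,b}(x)-w_{y,b}(x')|\le C(k)\big(\Phi(x)+\Phi(x')\big)|x-x'|.
\end{equation}
We include in this null set the points at which $\tau_{\pi,x}$ is not carried by $\pi^{-1}(x)$.

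Let $X_n$ be the set of remaining points $x$ such that $\Phi(x)\le n$ and the atoms of $\tau_{\pi,x}$ are $1/n$-separated. These sets cover almost all of $\R^k$. Let $\Gamma_n$ be the set of all atoms of the measures $\tau_{\pi,x}$, $x\in X_n$.

Take $z,z'\in\Gamma_n$ with $0<t=d(z,z')\le1/(4n)$, and put $x=\pi(z)$, $x'=\pi(z')$. Choose $y\in D$ with $d(y,z)<t/4$ and a rational $b\in(t/2,3t/4)$. For $t/4<r<b$ the ball $B_r(y)$ contains exactly one atom of $\tau_{\pi,x}$, while $B_b(y)$ contains no atom of $\tau_{\pi,x'}$. Hence $w_{y,b}(x)\ge t/4$ and $w_{y,b}(x')=0$. By \eqref{maximal},
$$
d(z,z')\le8nC(k)\,|\pi(z)-\pi(z')|.
$$
It remains to split each $\Gamma_n$ into countably many sets of diameter at most $1/(4n)$ and to take their closures.\qed

\medskip\noindent{\sc Proof of Theorem~\ref{weakrect}.}
Assume first that $T=\partial S$. By Lemma~\ref{fold}, $\mu(E)$ is the supremum of countably many numbers $\mu_\pi(E)$. By Lemma~\ref{bv} and inner regularity, $\mu$ is then concentrated on countably many disjoint compact sets $\Sigma_i$, with some $\pi^i\in\Pi_k$ bi-Lipschitz on $\Sigma_i$. Let $\phi_i$ be the inverse of $\pi^i|_{\Sigma_i}$, and let $\theta_i(x)\in(-p/2,p/2]$ represent $\tau_{\pi^i,x}(\Sigma_i)$. The function $\theta_i$ is integrable and vanishes a.e. outside $\pi^i(\Sigma_i)$. Put $R_i=\phi_{i\sharp}\cur{\theta_i}$.

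Fix any Lipschitz $\pi$, and let $g:\R^k\to\R^k$ be a Lipschitz extension of $\pi\circ\phi_i$. Then $\pi=g\circ\pi^i$ on $\Sigma_i$. For closed $A\subset\Sigma_i$, Lemmas~\ref{local} and~\ref{rules}(ii) give, for a.e. $z$ and modulo $p$,
$$
\tau_{\pi,z}(A)=\sum_{g(x)=z,\ x\in\pi^i(A)}\operatorname{sgn}(\det\nabla g(x))\,\theta_i(x)=N(R_i\res A,\pi)(z).
$$
Let $A$ range over the intersections of $\Sigma_i$ with closed balls with centre in $D$ and rational radius. We obtain $\tau_{\pi,z}\res\Sigma_i=\langle R_i,\pi,z\rangle$ modulo $p$, for a.e. $z$.

Since $R_i$ is reduced, it follows that $\mu_\pi\res\Sigma_i=\|R_i\res d\pi\|$, and so $\mu\res\Sigma_i=\|R_i\|$. Hence $R=\sum R_i$ converges in mass. As $\mu_\pi$ is concentrated on $\bigcup\Sigma_i$, we have $\tau_{\pi,z}=\langle R,\pi,z\rangle$ modulo $p$ for a.e. $z$. By \eqref{tau}, $T\sim R$.

If $T=R_0+\partial S$, then $\partial S$ also has summable slices, by \eqref{coarea}. So $T\sim R$ for some reduced $R\in\I_k(E)$. By \eqref{iter}, applied with $u=d_y$ for $y\in D$, the measures $\tau_{\pi,x}$ of $T$ agree modulo $p$ with the slices of $R$. Therefore $\mu=\|R\|$, and Lemma~\ref{fold} gives the formula for $\M(R)$.\qed

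\section{Equality of $\|T\|_p$ and $\|T\|_p^*$}\label{s6}

Let $\mathbf S(T)$ denote the right-hand side of \eqref{crofton}. In any complete metric space we have
\begin{equation}\label{easy}
\mathbf S(T)\le\M_p(T).
\end{equation}
To see this, take $T_h\in\I_k(E)$ with $\sum\F_p(T_h-T)<\infty$ and $\M(T_h)\to\M_p(T)$, and fix $\pi\in\Pi_k$. By \eqref{flatest} the slices of $T_h$ converge to those of $T$ for a.e. $x$. Hence $\M_p(\langle T,\pi,x\rangle)\le\liminf\M(\langle T_h,\pi,x\rangle)$, and \eqref{easy} follows from Fatou's lemma and \eqref{coarea}.

By scaling, \eqref{easy} shows that (a) implies (b). If (b) holds, Lemma~\ref{zero} and Theorem~\ref{weakrect} give a reduced $R$ with
\begin{equation}\label{final}
T\sim R,\qquad\M(R)\le\mathbf S(T).
\end{equation}
Applied to a reduced current $T$, whose slices are the $\tau_{\pi,x}$, the same results and \eqref{easy} show that
\begin{equation}\label{reduced}
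\M_p(T)=\M(T)\qquad\text{for all reduced $T$.}
\end{equation}
In dimension $0$ this follows directly from Lemma~\ref{zero}.

\medskip\noindent{\sc Proof of Theorem~\ref{main}.}
We have seen that (a) implies (b), and (c) clearly implies (a). If (b) holds, \eqref{final} and Theorem~\ref{null} give $T\equiv R$, which is (c). In this case $\M_p(T)\le\M(R)\le\mathbf S(T)$, so \eqref{crofton} follows from \eqref{easy}. If (b) fails, both sides of \eqref{crofton} are infinite.

By \eqref{flatest}, almost all restrictions and slices of $T$ are congruent to those of $R$, which are reduced. By \eqref{reduced}, the measure $\|R\|$ therefore satisfies \eqref{measure}, and $\|\langle T,\pi,x\rangle\|_p=\|\langle R,\pi,x\rangle\|$ for a.e. $x$. Hence $\|T\|_p^*$ is the least upper bound of the measures $\|R\res d\pi\|$, namely $\|R\|$.\qed

\medskip
Corollary~\ref{closure} follows from Theorem~\ref{main} and the lower semicontinuity of $\M_p$. When $\partial T$ has dimension $0$ we use Lemma~\ref{zero} and Theorem~\ref{null} instead. Each hypothesis of Theorem~\ref{slices} implies $T\sim0$: the first by \eqref{iter}, the second because $\sim$ does not depend on the ambient space. So that theorem follows from Theorem~\ref{null}. Finally, Theorem~\ref{general}(i) follows from \eqref{final} and Theorem~\ref{null}, applied in the Banach space.

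\section{A chain of finite mass that is not rectifiable}\label{s7}

We now prove Theorem~\ref{general}(ii). Put $n=k+1$. In this section $C$ denotes constants depending only on $k$ and $p$.

\smallskip\noindent{\bf Step 1: the space.}
Let $\lambda=2^{-n/k}<1/2$ and $K_0=Q=[0,1]^n$. We obtain $K_{j+1}$ from $K_j$ by replacing each cube with its $2^n$ corner cubes of side $\lambda^{j+1}$. Thus $K_j$ consists of $\lambda^{-kj}$ cubes of side $\lambda^j$. Let $K=\bigcap K_j$.

At the centre of each cube of $K_j$ we place an open ball of radius $\ell_j=(1-2\lambda)\lambda^j/4$, said to be of generation $j$. Its closure lies in the interior of $K_j$ and misses $K_{j+1}$, so all these balls are disjoint. Fix a smooth map $\psi:S^k\to S^k$ of degree $p$. For each ball $B=B_\ell(c)$ define
$$
F_B:[0,\ell]\times S^k\to\R^n\times\R^n,\qquad F_B(t,\omega)=\big(c+t\omega,(\ell-t)\psi(\omega)\big).
$$
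We identify $\R^n$ with $\R^n\times\{0\}$ and let $q$ be the projection onto it. Let $E$ be the union of $Q\setminus\bigcup B$ and the images of all the $F_B$. These images accumulate only on $K$, so $E$ is compact.

\smallskip\noindent{\bf Step 2: the chain.}
Let $G_B=F_{B\sharp}\cur{[0,\ell]\times S^k}$, oriented so that $q_\sharp G_B=\cur B$. Then $\M(G_B)\le C\ell^n$ and $\partial G_B=\partial\cur B-pW_B$, where $W_B$ is the oriented sphere $\{c\}\times\ell S^k$. Put
$$
S=\cur{Q\setminus\textstyle\bigcup B}+\sum_BG_B\in\I_n(E),\qquad T=\partial\cur Q-\partial S\in\F_k(E).
$$
The currents $T_j=\partial\cur{K_j}$ belong to $\I_k(E)$ and have mass $2n$. Summing over the balls of generation less than $j$, we have
$$
T-T_j=p\sum W_B-\partial\big(S\res q^{-1}(K_j)\big).
$$
Hence $\F_p(T-T_j)\le C\lambda^j$ and $\M_p(T)\le2n$. In $\R^{2n}$ the cycle $T_j$ bounds a current of mass $\lambda^j$, so $T\equiv0$ there.

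\smallskip\noindent{\bf Step 3: a local obstruction.}
Let $V$ be an integral $n$-current in $E$, and let $\theta=N(V,q)\in BV(\R^n;\Z)$. We claim that there is $\eta=\eta(k,p)>0$ such that, for each of our balls $B=B_\ell(c)$,
\begin{equation}\label{obstruction}
\|\partial V\|(q^{-1}(B))\le\eta\ell^k\quad\Longrightarrow\quad\theta=0\text{ on at least half of }B.
\end{equation}
Indeed, the hypothesis gives $|D\theta|(B)\le\eta\ell^k$. By Poincar\'e's inequality, a median $b\in\Z$ of $\theta$ on $B$ satisfies $\int_B|\theta-b|\le C\eta\ell^n$.

Let $\alpha$ be a smooth $k$-form in the second variable $y\in\R^n$, with $|\alpha|\le C\ell^{-k}$, which on $\{|y|\ge\ell/4\}$ is the pull-back under $y/|y|$ of the normalized volume form of $S^k$. Let $\zeta(x)$ be a smooth radial function with $|\nabla\zeta|\le C/\ell$, equal to $1$ on $B_{\ell/4}(c)$ and to $0$ outside $B_{\ell/2}(c)$. The form $\alpha$ is closed near $E\cap\spt\zeta$, because $|y|\ge\ell/2$ on that set.

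Over the annulus containing $\spt\nabla\zeta$, the set $E$ is the graph of a smooth map $f$, and $V$ is this graph with multiplicity $\theta$. Therefore
$$
\partial V(\zeta\alpha)=V(d\zeta\wedge\alpha)=\int_B\theta\,d\zeta\wedge f^*\alpha.
$$
The left-hand side is at most $C\eta$ in absolute value. Moreover $|d\zeta\wedge f^*\alpha|\le C\ell^{-n}$, and $\int_Bd\zeta\wedge f^*\alpha=\pm p$ because $\psi$ has degree $p$. Thus $p|b|\le C\eta$. For small $\eta$ we get $b=0$ and $\int_B|\theta|\le C\eta\ell^n$, which proves \eqref{obstruction}.

\smallskip\noindent{\bf Step 4: $\F_p(T)>0$ in $E$.}
Suppose that $T=R'+\partial S'+p(R''+\partial S'')$, where all four currents are integer rectifiable in $E$. Then $V=S+S'+pS''$ is an integral current, since
$$
\partial V=\partial\cur Q-R'-pR''.
$$
Define $\theta$ as above, and let $A\subset Q$ be the set where $w=\theta-\chi_Q$ is not divisible by $p$. At $\Haus^k$-a.e. point of the reduced boundary of $A$, the function $w$ has a jump that is not divisible by $p$. As $\partial\cur w=-q_\sharp R'-p\,q_\sharp R''$, we get
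$$
\operatorname{Per}(A)\le\M(R').
$$
The measure $\|\partial V\|$ is finite, the balls are disjoint, and the sum of $\ell_j^k$ over generation $j$ does not depend on $j$. So for large $j$ the hypothesis of \eqref{obstruction} holds for at least half of the balls of generation $j$. Let $\nu_j$ be the normalized Lebesgue measure on the union of the balls of generation $j$. Then $\nu_j(A)\ge1/4$ for large $j$.

On the other hand, $\nu_j(B_r(x))\le Cr^k$ for all $x$ and $r$. For $r\ge\lambda^j$ this holds because each cube of $K_i$, $i\le j$, has measure $\lambda^{ki}$. For $r\le\lambda^j$ it holds because $\nu_j$ has density at most $C\lambda^{-j}$. By the inequality of Meyers and Ziemer \cite{MZ}, this growth bound implies $\int|v|\,d\nu_j\le C\int|\nabla v|\,dx$ for all $v\in C_c^\infty(\R^n)$. Mollifying $\chi_A$ we obtain $\nu_j(A)\le C\operatorname{Per}(A)$. Hence $\M(R')\ge1/(4C)$, and
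$$
\M_p(T)\ge\F_p(T)>0.
$$

\smallskip\noindent{\bf Step 5: the measure.}
Choose $T_h'\in\I_k(E)$ with $\sum\F_p(T'_h-T)<\infty$ and $\M(T_h')\to\M_p(T)$. Since $E$ is compact, we may assume that $\|T_h'\|$ converges weakly to a measure $\mu$ of total mass $\M_p(T)$. By \eqref{flatest}, for all $u\in\Lip(E)$ and a.e. $r$,
$$
\M_p(T\res\{u<r\})\le\mu(\{u<r\}),\qquad\M_p(T-T\res\{u<r\})\le\mu(\{u\ge r\}).
$$
Subadditivity of $\M_p$ forces equality in both, so $\mu=\|T\|_p$.

The measures $\|T_j\|$ converge weakly to $2n\nu$, where $\nu$ is the natural probability measure on $K$. Using $T_j$ in place of $T_h'$ in the first inequality, we find $\|T\|_p\le2n\nu$. Since $\nu(B_r(x))\le Cr^k$, it follows that $\|T\|_p\le C\Haus^k\res K$. Finally, $K$ is a product of $n$ null subsets of $\R$, so its projections on the coordinate hyperplanes are $\Leb^k$-null. By the area formula, $K$ meets every countably $\Haus^k$-rectifiable set in an $\Haus^k$-null set. This completes the proof.\qed

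\section{Appendix}

The following continuity property was used in Lemma~\ref{stable}.

\begin{lemma}\label{cont}
Let $T=R+\partial S\in\F_k(E)$. Suppose that $(u_j,\pi_j)\to(u,\pi)$ pointwise on $\spt R\cup\spt S$, with bounded Lipschitz constants. Then for all $a<b$,
$$
\int_a^b\int_{\R^k}|\Theta_T(u_j,\pi_j)-\Theta_T(u,\pi)|_p\,dx\,dr\to0.
$$
\end{lemma}

\pf We first show that $N(V,f_j)\to N(V,f)$ in $L^1$ whenever $V\in\I_m(E)$ and $f_j\to f$ pointwise on $\spt V$, with bounded Lipschitz constants. For $m=0$ there is nothing to prove. By \eqref{coarea} and approximation in mass, we may assume that $V=\phi_\sharp\cur\theta$, with $\phi$ Lipschitz on a compact subset of $\R^m$. The McShane extensions $g_j$ of $f_j\circ\phi$, taken with a common constant, converge uniformly to the extension $g$ of $f\circ\phi$. Approximating $\theta$ in $L^1$, we reduce to the currents $g_{j\sharp}\cur Q$ with $Q$ a cube. Their multiplicities are bounded in $BV$, have uniformly bounded supports, and converge weakly to the multiplicity of $g_\sharp\cur Q$. Hence they converge in $L^1$.

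This settles the second term in \eqref{theta}. For the first term, note that $\|R\|(\{u_j<r\}\triangle\{u<r\})\to0$ whenever $\|R\|(\{u=r\})=0$. Apply the previous paragraph to $V=R\res\{u<r\}$ and use dominated convergence in $r$.\qed

\end{document}
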